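\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\KL}{KL}

\title{Few directions can carry many unit distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of $n$ points in the plane determines at most $nk$ unit distances from $k$ given directions. Currier and Solymosi improved this to $o(nk)$ for $k$ of order $n^{1/3}$. We show that the threshold for such an improvement is $k=n^{\Theta(1/\log\log\log n)}$, and that one saves a power of $n$ whenever $k$ is a power of $n$. For $k=O(n^{1/3})$ we obtain the bound $O(n^{4/3-10^{-9}})$. We also find how the threshold depends on the degree of the field generated by the directions.
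\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a set of $n$ points in the plane, which we identify with $\CC$, and let $D$ be a set of $k$ unit vectors, or \emph{directions}. We write $u(P,D)$ for the number of pairs $(p,p')\in P\times P$ with $p'-p\in D$, and $u(n,k)$ for the maximum of $u(P,D)$ over all such $P$ and $D$.

With no restriction on $k$, estimating this maximum is the unit distance problem of Erd\H os \cite{ERD}. His grid construction gives $n^{1+c/\log\log n}$ unit distances, and he conjectured that it is essentially optimal. This was disproved in 2026 by OpenAI \cite{OA1}, using number fields of growing degree, and Sawin \cite{SAW} obtained the explicit exponent $1.014$. On the other side, the bound $O(n^{4/3})$ of Spencer, Szemer\'edi and Trotter \cite{SST} was recently improved by OpenAI \cite{OA2} to $O(n^{4/3-c})$. Solymosi \cite{SOL} showed that one can take $c=1/(3.375\cdot10^{149})$.

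Restricted direction sets have been studied on their own. Brass \cite{BRA} described the extremal configurations for fixed $k$. Schwartz, Solymosi and de Zeeuw \cite{SSD} and Schwartz \cite{SCH} proved almost linear bounds when $D$ consists of roots of unity or has small multiplicative rank. For arbitrary $D$ there is the trivial bound
\[u(n,k)\le nk,\]
and Currier and Solymosi \cite{CS} proved that $u(n,k)=o(n^{4/3})$ when $k=O(n^{1/3})$. Neither this nor the general bound $O(n^{4/3-c})$ improves on $nk$ when $k\le n^{1/3-c}$. Our main theorem locates the point at which the trivial bound stops being sharp. Logarithms are natural unless a base is shown.

\begin{theorem}\label{main}
Fix $\epsilon>0$ and let $n\to\infty$.
\begin{enumerate}[\rm(a)]
\item If $k\ge n^{(\log2+\epsilon)/\log\log\log n}$, then $u(n,k)=o(nk)$.
\item If $k\le n^{(\frac12\log2-\epsilon)/\log\log\log n}$, then $u(n,k)=(1-o(1))nk$.
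\end{enumerate}
\end{theorem}

The two parts are special cases of the following estimates.

\begin{theorem}\label{upper}
Let $0<\delta\le1$ and $\eta=\exp(-\delta^{-2}2^{21+1/\delta})$. Then, for all $n$ and $k$,
\[u(n,k)\le nk\,(n^\delta/k)^{\eta}.\]
\end{theorem}

\begin{theorem}\label{lower}
Let $\epsilon>0$, let $L$ be sufficiently large in terms of $\epsilon$, and suppose $L\log L\le\log n$. There are a set $P$ of $n$ points and a set $D$ of at least $n^{(\frac12\log2-\epsilon)/\log L}$ directions, each occurring at least $n^{1-e^{-L}}$ times as a difference in $P$. Moreover, $D$ lies in a number field of degree at most $2\log n/(L\log L)$.
\end{theorem}

In particular, for every fixed $\kappa>0$, Theorem \ref{upper} with $\delta=\kappa/(1+\kappa)$ saves a power of $n$ at $k=\lfloor n^\kappa\rfloor$. The saving is doubly exponentially small in $1/\kappa$, and by Theorem \ref{lower} it has to be: if we write $u(n,k)=n^{1-c}k$, with $n$ large in terms of $\kappa$, then
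\[\exp\big(-2^{(1+o(1))/\kappa}\big)\le c\le\exp\big(-2^{(1/2-o(1))/\kappa}\big)\qquad(\kappa\to0).\]
In the range considered in \cite{CS} we can do much better than Theorem \ref{upper}, or than the general bound of \cite{SOL}.

\begin{theorem}\label{third}
If $k=O(n^{1/3})$, then $u(n,k)=O(n^{4/3-10^{-9}})$.
\end{theorem}

The proof also shows that the number fields in Theorem \ref{lower} cannot be avoided.

\begin{theorem}\label{inverse}
There is an absolute constant $C$ with the following property. Suppose that $u(P,D)\ge n^{1-\eta}k$, where $0<\eta\le1/2$. Then for every $0<\delta\le1$ there is $D'\subset D$ with
\[|D'|\ge k\,n^{-\delta-C/\log(1/\eta)}\]
such that $z/z'$ is algebraic, of logarithmic height at most $4000\cdot2^{1/\delta}$, for all $z,z'\in D'$.
\end{theorem}

\begin{cor}\label{degree}
Let $n$ be large and $r\ge2$. Let $k_r(n)$ be the largest size of a direction set $D$ that lies in a number field of degree at most $r$ and has $u(P,D)\ge n|D|/2$ for some set $P$ of $n$ points. Then, with absolute implied constants,
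\[\log k_r(n)=\Theta\left(\frac{\log n}{\log\big(\log\log n+\frac1r\log n\big)}\right).\]
\end{cor}

Thus Erd\H os's order of growth $n^{\Theta(1/\log\log n)}$ is correct for $k_r(n)$ as long as $r\le(\log n)^{1-\epsilon}$.

As in \cite{CS}, we first find additive structure and then show that it leaves little room for points on a circle. There, the second step uses the Freiman--Ruzsa theorem and a divisor bound of Chang \cite{CHA}. The structure available in our range is too weak for these tools, and we replace them by an entropy inequality, proved by repeatedly splitting $D$ according to an absolute value. Splitting by valuations goes back to work on the sum-product problem \cite{BC,PZ}, and the conditioning on cosets comes from \cite{GMT,GGMT1}. Testing a unit vector and its reciprocal at every place of a number field, and measuring heights from the medians, are also central in \cite{OA2,SOL}. The construction for Theorem \ref{lower} is that of \cite{OA1,SAW}, with different parameters.

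\section{Preliminaries}\label{prelim}

We collect here five lemmas on entropy, followed by the results that we quote from number theory and additive combinatorics. Random variables take finitely many values unless they involve Gaussians. We write $H$ for entropy, $\mathcal H$ for differential entropy, $I$ for mutual information and $\KL$ for relative entropy. We use their basic properties freely, including Pinsker's inequality and the Shannon--Stam inequality
\begin{equation}\label{epi}
\mathcal H\big((A+B)/\sqrt2\big)\ge\tfrac12\big(\mathcal H(A)+\mathcal H(B)\big)
\end{equation}
for independent real $A,B$ with finite variances and differential entropies; see \cite{CT}.

We also need three standard facts, which can be found in \cite{TAO,GGMT1}. If $V$ is a function of $A$ and also a function of $B$, then
\begin{equation}\label{submod}
H(V)+H(A,B)\le H(A)+H(B).
\end{equation}
If $A,B,C$ are independent in an abelian group, then
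\begin{equation}\label{kv}
H(A+B+C)+H(A)\le H(A+B)+H(A+C).
\end{equation}
Finally, the Ruzsa distance $\operatorname{dist}(A,B)=H(A'-B')-\frac12(H(A)+H(B))$, where $A',B'$ are independent copies of $A,B$, satisfies the triangle inequality.

\begin{defn}
For independent $X,Y,U$ in an abelian group, put
\begin{gather*}
h(X,Y)=\tfrac12\big(H(X)+H(Y)\big),\qquad d(X,Y)=H(X+Y)-h(X,Y),\\
E(X,Y,U)=H(X+Y+U)-h(X,Y).
\end{gather*}
\end{defn}

Note that $0\le d\le E$ and $2d=I(X;X+Y)+I(Y;X+Y)$. The first lemma is a form of the entropic Balog--Szemer\'edi--Gowers theorem \cite{TAO,GGMT1}.

\begin{lemma}\label{bsg}
Let $A,B$ take values in an abelian group, with $H(A)=H(B)$, and put $Z=A+B$. Let $(A_i,B_i)$, $i=1,2,3$, be conditionally independent copies of $(A,B)$ given $Z$. Then
\[H(A_1+A_2+A_3\mid Z)-H(A\mid Z)\le4\big(H(Z)-H(A)\big)+6I(A;B).\]
\end{lemma}

\begin{proof}
The variable $V=A_1-B_2=A_2-B_1$ is a function of each of the pairs $(A_1,B_2)$ and $(A_2,B_1)$, whose joint entropy is $2H(A,B)-H(Z)$. So \eqref{submod} gives $H(V)\le H(Z)+2I(A;B)$. Since $A_1+A_2=V+Z$ and $H(A\mid Z)=2H(A)-I(A;B)-H(Z)$, we get
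\[H(A_1+A_2\mid Z)-H(A\mid Z)\le2\big(H(Z)-H(A)\big)+3I(A;B).\]
Now apply \eqref{kv} conditionally on $Z$.
\end{proof}

The next lemma rests on the entropic version \cite{GGMT2} of Bukh's bound for sums of dilates \cite{BUK}. We repeat the argument to fix the constants.

\begin{lemma}\label{dilate}
Let $X,Y,U$ be independent in a torsion-free abelian group $\Gamma$, and let $\ell$ be a positive integer. If the values of $U$ are distinct modulo $\ell\Gamma$, then
\[H(U)\le(2+10\log_2\ell)\,E(X,Y,U).\]
\end{lemma}

\begin{proof}
For integers $c\ge1$ put $d_c=H(X+cY)-h=\operatorname{dist}(X,-cY)$, so that $d_1=d$. Let $X'$ be an independent copy of $X$. The variable $X+(c+1)Y$ is a function of $(X,Y)$ and of $(X+Y-X',X'+cY)$. By \eqref{submod} and \eqref{kv},
\[d_{c+1}-d_c\le H(X+Y-X')-H(X)\le H(X+Y)-H(X)+\operatorname{dist}(X,X)\le4d.\]
The triangle inequality along $X,-2Y,2X,-2cY$ gives $d_{2c}\le d_2+d+d_c\le d_c+6d$. Hence $d_\ell\le(1+10\log_2\ell)d$. Finally, by the hypothesis and \eqref{kv},
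\[H(U)+H(Y)=H(U+\ell Y)\le H(X+U+\ell Y)\le H(X+\ell Y)+H(X+U)-H(X),\]
so that $H(U)\le d_\ell+E$.
\end{proof}

If $d(X,Y)$ is small, then $X+Y$ is nearly uniform on a coset of a finite subgroup; see \cite{GMT}. We need the following explicit version.

\begin{lemma}\label{coset}
Let $X,Y$ be independent in an abelian group, and let $0<\delta\le1$ and $\theta\in\{1,2\}$. At least one of the following holds.
\begin{enumerate}[\rm(i)]
\item $\delta h+300d\ge\theta\log2$.
\item $d<1/168$, and with probability at least $1-8d$ the sum $X+Y$ lies in a fixed coset of a subgroup $V$ of order less than $2^{2+\theta/\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $d<1/168$, as otherwise (i) holds. Let $S=X+Y$ have law $\mu$, let $\mu_g$ be the law of $S-g$, and put $\|g\|=\|\sqrt{\mu_g}-\sqrt\mu\|_2$. This function is symmetric and subadditive. If $\alpha$ is the law of $X$ and $Y'$ is an independent copy of $Y$, then
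\[I(Y;S)=\EE\KL(\alpha\,\|\,\mu_Y)\ge\EE\|\sqrt\alpha-\sqrt{\mu_Y}\|_2^2\ge\tfrac12\EE\|Y-Y'\|^2.\]
So $\EE\|Y-y_0\|^2\le2I(Y;S)$ for some $y_0$, and likewise $\EE\|X-x_0\|^2\le2I(X;S)$ for some $x_0$. With $s_0=x_0+y_0$ we get $\EE\|S-s_0\|^2\le8d$. Since $\|g\|\le\|s-s_0\|+\|s+g-s_0\|$, Cauchy--Schwarz gives
\[\|g\|\big(1-\tfrac12\|g\|^2\big)=\sum_s\sqrt{\mu(s)\mu(s+g)}\,\|g\|\le2\sqrt{8d}<\tfrac7{16}.\]
Thus $\|g\|$ never lies in $[\frac12,1]$, and $V=\{g:\|g\|<\frac12\}$ is a subgroup. It is finite because $\mu$ has finite support. Also $\PP(S-s_0\notin V)\le8d$, and $\|g\|^2\le42d$ on $V$.

If (ii) fails, then $|V|\ge2^{2+\theta/\delta}$. The average $\nu$ of the $\mu_g$ over $g\in V$ satisfies $\nu\le1/|V|$ and, by convexity, $\|\sqrt\mu-\sqrt\nu\|_2^2\le42d$. So the points with $\mu(s)>4/|V|$ have total mass at most $168d$. It follows that $\delta H(S)\ge(1-168d)\theta\log2$, and (i) holds since $h=H(S)-d$.
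\end{proof}

On the real line we need a similar statement that tolerates noise.

\begin{lemma}\label{real}
Let $X,Y,G$ be independent and real, with $G$ a centered Gaussian of variance $2s^2>0$. Put $Z=X+Y+G$ and $d'=\frac12(I(X;Z)+I(Y;Z))$. For every $R>0$ there is a real $c$ with
\[\PP(|X+Y-c|>2R)\le8\sqrt{d'}+4s^2/R^2.\]
\end{lemma}

\begin{proof}
Let primes on variables denote an independent copy, and put $A=X-X'$, $B=Y-Y'$ and $C=G-G'$. As $B+C$ is symmetric and has a density,
\[\EE\sgn(X-X')\sgn(Z-Z')=\PP(|B+C|<|A|).\]
The left side would vanish if $X,Z,X',Z'$ were independent, so by Pinsker's inequality it is at most $2\sqrt{I(X;Z)}$. Similarly $\PP(|A+C|<|B|)\le2\sqrt{I(Y;Z)}$. If $\max(|A|,|B|)>|C|>0$, then for at least one of the two signs of $C$ one of these two events occurs. Hence
\[\PP\big(\max(|A|,|B|)>|C|\big)\le4\sqrt{I(X;Z)}+4\sqrt{I(Y;Z)}\le8\sqrt{d'}.\]
By Chebyshev's inequality for $C$, we get $\PP(|A+B|>2R)\le8\sqrt{d'}+4s^2/R^2$. Take for $c$ a suitable value of $X'+Y'$.
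\end{proof}

The last lemma says that if a bit can be guessed from $S$, then $S$ carries a fixed share of its entropy, even when the bit is very biased.

\begin{lemma}\label{guess}
Let $T$ take values in $\{1,2\}$, with $0<q=\PP(T=2)\le1/2$. Let $B$ be an event determined by a random variable $S$, with $\PP(B\mid T=1)\le\rho$ and $\PP(B\mid T=2)\ge(1-\rho)/4$. Then
\[H(T)\le10^4I(T;S)+25\rho^2.\]
\end{lemma}

\begin{proof}
We may assume $\rho\le1/6$, since $\log2<25/36$. Write $I=I(T;S)$. The two conditional probabilities of $B$ differ by at least $1/24$, so Pinsker's inequality gives $I\ge2q(1-q)/24^2\ge q/576$. Let $\mu$ be the law of $S$, and $\mu_2$ its law given $T=2$. By Jensen's inequality, for $a\ge0$,
\[\KL(\mu_2\,\|\,\mu)\ge a\mu_2(B)-\log\EE_\mu e^{a1_B}\ge\tfrac5{24}a-e^a(\rho+q).\]
Taking $e^a=q^{-1/2}$ and using $I\ge q\KL(\mu_2\,\|\,\mu)$, we get
\[I\ge\tfrac5{48}q\log(1/q)-\rho\sqrt q-q^{3/2}\ge\tfrac5{48}q\log(1/q)-\rho^2-q.\]
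Therefore $H(T)\le q\log(1/q)+q\le10I+10\rho^2+11q\le10^4I+25\rho^2$.
\end{proof}

We turn to heights. For a place $v$ of a number field $K$, we normalize $|\cdot|_v$ to extend the usual or a $p$-adic absolute value of $\QQ$, and put $n_v=[K_v:\QQ_v]/[K:\QQ]$. The weights $n_v$ above each place of $\QQ$ sum to $1$. For $x\in K^\times$, the product formula says that $\sum_vn_v\log|x|_v=0$, and the \emph{logarithmic height} of $x$ is
\[\hgt(x)=\sum_vn_v\max(0,\log|x|_v)=\tfrac12\sum_vn_v\big|\log|x|_v\big|.\]
Recall also that a non-archimedean absolute value extends to any larger field.

The following three results are used only for Corollary \ref{degree}, Theorem \ref{third} and Theorem \ref{lower}, respectively. The third comes from the Golod--Shafarevich criterion, by the method of Hajir, Maire and Ramakrishna \cite{HMR}.

\begin{theorem}[Schmidt \cite{SCM}]\label{north}
For $b\ge1$, a number field of degree $r$ has at most $e^{O(rb)}$ elements of logarithmic height at most $b$, with an absolute implied constant.
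\end{theorem}

\begin{theorem}[Cushman--Demeter--Wu \cite{CDW}]\label{energy}
For every $\epsilon>0$, a set of $k$ points on the unit circle contains $O_\epsilon(k^{3+\epsilon})$ solutions of $z_1+z_2+z_3=z_4+z_5+z_6$.
\end{theorem}

\begin{theorem}[Sawin {\cite[Lemma 11]{SAW}}]\label{tower}
Let $m$ be a product of $s$ distinct primes congruent to $3$ modulo $4$, with $s$ odd. Let $\mathcal S$ be a set of $t$ primes, where $s+2t+1\le(s-1)^2/4$. Then $\QQ(\sqrt m)$ has an infinite, totally real, unramified Galois pro-$2$ extension in which every prime of $\mathcal S$ has residue degree at most $2$ over $\QQ$.
\end{theorem}

\section{Proof of the upper bounds}\label{upperproof}

Here is the plan. If $u(P,D)$ is close to $nk$, then the steps of a random walk along the unit distances are almost independent, and yet their sum has entropy at most about $\log n$. At some point, doubling the length of the walk must therefore add little entropy. This produces $X,Y,U$ with $E(X,Y,U)$ small and with $U$ spread over much of $D$. The next proposition limits how far $U$ can be spread.

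\begin{prop}\label{key}
Let $D$ be a finite nonempty set of directions, $0<\delta\le1$ and $b=2000\cdot2^{1/\delta}$. Let $N$ be the largest size of a subset of $D$ whose pairwise quotients are algebraic of height at most $2b$. Suppose that
\[(\Lambda,M)=(2^{16+1/\delta},0)\qquad\text{or}\qquad(\Lambda,M)=(2^{17},\log N).\]
Then all independent complex $X,Y,U$, with $U$ taking values in $D$, satisfy
\[H(U)\le\delta h(X,Y)+\Lambda E(X,Y,U)+M.\]
\end{prop}

To prove it, we split the values of $U$ into two classes, which costs at most $\log2$ in entropy. When some absolute value varies enough on $U$, the split allows us to condition $X$ and $Y$ in a way that repays this cost. When none does, $U$ has small height and Lemma \ref{dilate} applies.

\begin{proof}[Proof of Proposition \ref{key}]
Put $\Phi(X,Y,U)=\delta h+\Lambda E+M-H(U)$. Assume that $\Phi<0$ for some triple, and choose one in which $U$ takes as few values as possible. After rotating everything, $1$ is one of these values. Write $S=X+Y+U$, and note that $2^{17}\le\Lambda\le2^{16+1/\delta}$.

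A \emph{split} is a non-constant function $T$ of $U$ with values in $\{1,2\}$. Given a split, let $q_i=\PP(T=i)$, let $U_i$ be $U$ conditioned on $T=i$, and put $\Phi_i=\Phi(X,Y,U_i)$ and $I=I(T;S)$. By minimality, $\Phi_i\ge0$. Since $H(U)=H(T)+\sum q_iH(U_i)$ and $H(S)=I+\sum q_iH(X+Y+U_i)$, every split satisfies
\begin{equation}\label{split}
q_1\Phi_1+q_2\Phi_2+\Lambda I<H(T).
\end{equation}

Suppose that $U_i$ takes values in an additive subgroup $\Gamma$, and let $\phi:\CC\to\CC/\Gamma$ be the quotient map. Then $H(X+Y+U_i)\ge H(\phi X+\phi Y)+H(X+Y+U_i\mid\phi X,\phi Y)$. If $X',Y'$ denote $X,Y$ conditioned on the values of $\phi X,\phi Y$, this says that
\begin{equation}\label{fibre}
E(X,Y,U_i)\ge d(\phi X,\phi Y)+\EE\,E(X',Y',U_i).
\end{equation}
Also $h(X,Y)=h(\phi X,\phi Y)+\EE\,h(X',Y')$, and $\Phi(X',Y',U_i)\ge0$ by minimality. Thus
\begin{equation}\label{gain}
\Phi_i\ge\delta h(\phi X,\phi Y)+\Lambda d(\phi X,\phi Y).
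\end{equation}
We set $N_1=2^{2+1/\delta}$.

\medskip\noindent{\bfseries Claim 1:} If $|\cdot|_v$ is a non-archimedean absolute value on $\CC$ with $|m|_v=1$ for all positive integers $m<N_1$, then $|U|_v=1$ identically.

\begin{proof}
Otherwise $|U|_v$ is not constant, and for some $t>0$ the events $|U|_v<t$ and $|U|_v>t$ define a split, with $T=1$ and $T=2$ respectively. Consider the subgroups
\[\Gamma_1=\{x:|x|_v\le t\},\qquad\Gamma_2=\{x:|\overline x|_v\le1/t\}.\]
Because $\overline U=1/U$, we have $U\in\Gamma_i$ exactly when $T=i$.

Fix $i$ and apply Lemma \ref{coset} in $\CC/\Gamma_i$ with $\theta=1$, writing $d=d(\phi X,\phi Y)$. In case (i), \eqref{gain} gives $\Phi_i\ge\log2\ge H(T)$. In case (ii), $V$ is trivial, since multiplication by $|V|<N_1$ is injective on $\CC/\Gamma_i$. So $X+Y$ lies in some coset $s_0+\Gamma_i$ with probability at least $1-8d$, independently of $T$. When it does, $S\in s_0+\Gamma_i$ if and only if $T=i$. Lemma \ref{guess}, applied to the event $S\in s_0+\Gamma_i$ or its complement with the rarer class labelled $2$, gives
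\[H(T)\le10^4I+1600d^2\le10^4I+10d.\]
In both cases $H(T)\le\Phi_i+\Lambda I$. Averaging over $i$ contradicts \eqref{split}.
\end{proof}

For transcendental $z$ there is a non-archimedean absolute value on $\QQ(z)$, and hence on $\CC$, that is trivial on $\QQ$ and has $|z|_v\ne1$. By Claim 1, the values of $U$ therefore generate a number field $K$. For each place $v$ of $K$, let $L_v=\log|U|_v$, let $m_v$ be a median of $L_v$, and put $\tau(t)=\PP(L_v>t)$. Claim 1 also shows that $L_v=m_v=0$ when $v$ lies above a prime $p\ge N_1$.

\medskip\noindent{\bfseries Claim 2:} If $v$ is finite, then $\EE|L_v-m_v|\le4\log N_1$.

\begin{proof}
Extend $|\cdot|_v$ to $\CC$ and put $w=2\log N_1$. We show that $\tau(t+w)\le\tau(t)/2$ for all $t\ge m_v$. If this fails at $t$, let $T=2$ when $L_v>t$, and $T=1$ otherwise. This is a split with $q_1\ge1/2$. Apply Lemma \ref{coset} with $\theta=2$ modulo $\Gamma=\{x:|x|_v\le e^t\}$, again writing $d=d(\phi X,\phi Y)$.

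In case (i), \eqref{gain} gives $\Phi_1\ge2H(T)$. In case (ii), the order of $V$ is an integer less than $e^w$, so its $v$-adic absolute value exceeds $e^{-w}$. Hence $|x|_v\le e^{t+w}$ whenever $\phi x\in V$, and for some $s_0$ we have $|X+Y-s_0|_v\le e^{t+w}$ with probability at least $1-8d$. The event $|S-s_0|_v>e^{t+w}$ then has probability at most $8d$ given $T=1$, and at least $(1-8d)/2$ given $T=2$. By Lemma \ref{guess}, $H(T)\le10^4I+10d$. In both cases $H(T)\le\frac12\Phi_1+\Lambda I$, contradicting \eqref{split}.

It follows that $\EE\max(0,L_v-m_v)=\int_{m_v}^\infty\tau\le w$. The lower tail is bounded in the same way, using $x\mapsto|\overline x|_v$, which replaces $L_v$ by $-L_v$.
\end{proof}

At an infinite place, balls are not subgroups. We condition on noisy observations of $X$ and $Y$ instead.

\medskip\noindent{\bfseries Claim 3:} If $v$ is infinite, then $\EE|L_v-m_v|\le3506/\delta$.

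\begin{proof}
Put $w=1750/\delta$. We show that
\begin{equation}\label{tail}
\tau\big(t+w+\log(1/q)\big)\le q/2\qquad\text{whenever }t\ge m_v\text{ and }q=\tau(t)>0.
\end{equation}
Suppose this fails at $t$, and split at $t$ as in Claim 2. Then $q\le1/2$, so $H(T)\ge q$, and \eqref{split} gives $\Phi_1<2H(T)$ and $I<H(T)/\Lambda$. Extend an embedding $K\to\CC$ belonging to $v$ to an additive map $\sigma:\CC\to\CC$. For one of the two choices $\xi=e^{-t}\operatorname{Re}\sigma$ and $\xi=e^{-t}\operatorname{Im}\sigma$, we have
\begin{equation}\label{far}
|\xi(U_1)|\le1,\qquad\PP\Big(|\xi(U_2)|>\frac{e^w}{\sqrt2\,q}\Big)\ge\frac14.
\end{equation}

Let $G_1,G_2$ be standard Gaussians, independent of each other and of everything else. For $s>0$ put $X_s=\xi(X)+sG_1$, $Y_s=\xi(Y)+sG_2$, $Z_s=X_s+Y_s$, and
\[\psi(s)=\tfrac12\big(I(X;X_s)+I(Y;Y_s)\big),\qquad\Delta(s)=I(X+Y;Z_s)-\psi(s).\]
Then $\Delta(s)=\mathcal H(Z_s/\sqrt2)-\frac12(\mathcal H(X_s)+\mathcal H(Y_s))\ge0$ by \eqref{epi}.

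Write $S_1=X+Y+U_1$. The variance of $Z_s-\xi(S_1)$ is at most $2s^2+1$, so $\mathcal H(Z_s\mid S_1)\le\frac12\log(2\pi e(2s^2+1))$. Consequently
\[I(S_1;X_s,Y_s)\ge I(S_1;Z_s)\ge I(X+Y;Z_s)-\frac1{4s^2}=\psi(s)+\Delta(s)-\frac1{4s^2}.\]
Conditioning on $(X_s,Y_s)$ keeps $X,Y,U_1$ independent. On average it lowers $h$ by $\psi(s)$ and $H(S_1)$ by $I(S_1;X_s,Y_s)$. The conditioned triples have $\Phi\ge0$ by minimality, so
\[\Phi_1\ge\delta\psi(s)+\Lambda\Delta(s)-\Lambda/(4s^2).\]
For all $s\ge s_*=\sqrt{\Lambda/q}$ we conclude that $\delta\psi(s)+\Lambda\Delta(s)\le\frac94H(T)$.

The differences $\psi(s)-\psi(\sqrt2s)$ telescope over the scales $s=2^{j/2}s_*$ with $0\le j<5000/\delta$. Their sum is at most $\psi(s_*)\le9H(T)/(4\delta)$, so we may fix a scale at which the difference is at most $9H(T)/20000$. Now $I(X;Z_s)=I(X+Y;Z_s)-I(Y;Y_{\sqrt2s})$, and symmetrically for $Y$. Hence
\[\tfrac12\big(I(X;Z_s)+I(Y;Z_s)\big)=\Delta(s)+\psi(s)-\psi(\sqrt2s)\le\frac94\Big(2^{-17}+\frac1{5000}\Big)H(T)\le\frac{H(T)}{2000}.\]
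Lemma \ref{real} with $R=20s/\sqrt q$ gives a real $c$ such that
\[\PP\big(|\xi(X+Y)-c|>2R\big)\le8\sqrt{H(T)/2000}+q/100\le\rho,\qquad\rho=0.19\sqrt{H(T)}.\]
Since $\Lambda\le2^{16+1/\delta}$, we have $4R+1\le100\sqrt\Lambda\,2^{2500/\delta}/q\le e^w/(\sqrt2\,q)$. So by \eqref{far}, the event $|\xi(S)-c|>2R+1$ satisfies the hypotheses of Lemma \ref{guess}. This yields
\[H(T)\le10^4I+25\rho^2\le(0.08+0.91)H(T),\]
a contradiction that proves \eqref{tail}.

Let $t_0=m_v$, and $t_{j+1}=t_j+w+\log(1/\tau(t_j))$ for as long as $\tau(t_j)>0$. Then $\tau(t_j)\le2^{-j-1}$, and since $x\log(1/x)\le\sqrt x$,
\[\int_{m_v}^\infty\tau\le\sum_j\Big(w\tau(t_j)+\sqrt{\tau(t_j)}\Big)\le w+3.\]
The lower tail is bounded in the same way, using $x\mapsto\sigma(\overline x)$.
\end{proof}

There are at most $2N_1/\log N_1$ primes below $N_1$, and $1/\delta\le0.54\cdot2^{1/\delta}$. The three claims therefore give
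\[\EE\sum_vn_v|L_v-m_v|\le8N_1+3506/\delta\le b.\]
Call a value $z$ of $U$ \emph{good} if $\sum_vn_v\big|\log|z|_v-m_v\big|\le2b$. Then $U$ is good with probability at least $1/2$, and $\hgt(z/z')\le2b$ for all good $z,z'$. Let $U_1$ now be $U$ conditioned to be good.

\medskip\noindent{\bfseries Claim 4:} $\Phi(X,Y,U_1)\ge\delta h(X,Y)+300d(X,Y)$.

\begin{proof}
If $(\Lambda,M)=(2^{17},\log N)$, this holds because $H(U_1)\le M$. In the other case, choose a prime $\ell$ with $2e^{2b}<\ell\le4e^{2b}$, and let
\[\Gamma=\{x\in K:|x|_v\le1\text{ for all }v\text{ above }\ell\}.\]
As $\ell\ge N_1$, we have $|U|_v=1$ at these places, so $U\in\Gamma$. If distinct good $z,z'$ were congruent modulo $\ell\Gamma$, the product formula would give
\[0=\sum_vn_v\log|z/z'-1|_v\le-\log\ell+\log2+\hgt(z/z')<0.\]
So Lemma \ref{dilate} applies to $U_1$, once $X$ and $Y$ are conditioned on cosets of $\Gamma$ and translated into $\Gamma$. Averaging and using \eqref{fibre}, which does not depend on minimality, we get
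\[H(U_1)\le(22+29b)\,E(X,Y,U_1)\le(\Lambda-300)\,E(X,Y,U_1).\]
The claim follows since $E\ge d$.
\end{proof}

As $\Phi(X,Y,U)<0$, Claim 4 shows that some values are not good. Thus the good values form the class $T=1$ of a split with $q_1\ge1/2$. Apply Lemma \ref{coset} in $\CC$ itself, with $\theta=2$. In case (i), Claim 4 gives $\Phi_1\ge2H(T)$. In case (ii), $V$ is trivial, so $X+Y$ takes some value $s_0$ with probability at least $1-8d$. Lemma \ref{guess}, for the event that $S-s_0$ is not a good value, gives $H(T)\le10^4I+10d$. Either way $H(T)\le\frac12\Phi_1+\Lambda I$, contrary to \eqref{split}.
\end{proof}

We now bring in the point set. Assume $u(P,D)\ge1$, and put
\[\lambda=\log\frac{nk}{u(P,D)}\ge0.\]
Choose $(p_0,p_1)$ uniformly among the pairs counted by $u(P,D)$. Extend it to a Markov chain $p_0,p_1,p_2,\dots$ by drawing $p_{i+1}$ from the conditional law of $p_{i-1}$ given $p_i$. Each $(p_{i-1},p_i)$ is then a uniformly random counted pair, reversed when $i$ is even. Write $z_i=p_i-p_{i-1}\in(-1)^{i-1}D$ and $a_m=H(p_m-p_0)$.

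Both $H(z_i\mid p_{i-1})$ and $H(z_i\mid p_i)$ are at least $\log u(P,D)-\log n=\log k-\lambda$. By the Markov property, read in either direction,
\begin{equation}\label{steps}
H(z_1,\dots,z_m\mid p_j)\ge m(\log k-\lambda)\qquad\text{for }j=0\text{ and }j=m.
\end{equation}
As $H(z_1,\dots,z_m)\le m\log k$, this gives $I(p_m-p_0;p_j)\le m\lambda$ for $j=0$ and $j=m$. In particular,
\begin{equation}\label{am}
a_m\le\log n+m\lambda.
\end{equation}

\begin{lemma}\label{walk}
With $\delta,\Lambda,M$ as in Proposition \ref{key}, all positive integers $m$ and $J$ satisfy
\begin{align}
\log k&\le\delta\log n+M+(4\Lambda+1)(a_{2m}-a_m)+(6\Lambda+3)m\lambda,\label{one}\\
\log k&\le(\delta+5\Lambda/J)\log n+M+8\Lambda2^J\lambda.\label{many}
\end{align}
\end{lemma}

\begin{proof}
Put $A=p_m-p_0$, $B=p_{2m}-p_m$, $Z=A+B$ and $g=a_{2m}-a_m$. By reversibility, $(B,p_m)$ has the law of $(-A,p_m)$. Hence $H(B)=a_m$ and
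\[H(B\mid p_0,\dots,p_m)=H(B\mid p_m)\ge a_m-m\lambda.\]
This gives $I(A;B)\le m\lambda$ and, with $W=A-z_1$, also $I(z_1,W;Z)\le g+m\lambda$. Moreover $H(z_1\mid W)\ge H(z_1\mid p_1,\dots,p_m)=H(z_1\mid p_1)$. Therefore
\[H(z_1\mid Z,W)\ge\log k-\lambda-g-m\lambda.\]

Take three copies of the walk, conditionally independent given $Z$. Condition on $Z$ and on the value of $W$ in the third copy. Then $A_1$, $A_2$ and the first step of the third copy are independent, and their sum differs from $A_1+A_2+A_3$ by a constant. Applying Proposition \ref{key} to them, averaging, and using Lemma \ref{bsg}, we get
\[H(z_1\mid Z,W)\le\delta a_m+\Lambda(4g+6m\lambda)+M.\]
Together with \eqref{am}, the last two displays prove \eqref{one}.

For \eqref{many} we pigeonhole over doublings, as in the asymmetric Balog--Szemer\'edi--Gowers theorem \cite{TV}. By \eqref{am}, one of $m=1,2,4,\dots,2^{J-1}$ has $a_{2m}-a_m\le(\log n+2^J\lambda)/J$. Substitute this into \eqref{one}.
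\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Apply \eqref{many} with $\delta/(1+\delta)$ in place of $\delta$, and with $\Lambda=2^{17+1/\delta}$, $M=0$ and $J=\lceil10\Lambda/\delta^2\rceil$. The coefficient of $\log n$ is at most $\delta$, and $8\Lambda2^J\le\exp(16\Lambda/\delta^2)=1/\eta$. Thus $\lambda\ge\eta\log(k/n^\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
Use Theorem \ref{upper} with $\delta=(\log2+\epsilon/2)/\log\log\log n$. Then $\delta^{-2}2^{1/\delta}=o(\log\log n)$, so $\eta=(\log n)^{-o(1)}$. This gives $u(n,k)\le nk\exp(-(\log n)^{1-o(1)})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
Adding directions, we may assume $k=\Theta(n^{1/3})$. Take two copies of $(z_1,z_2,z_3)$, conditionally independent given their common sum. Their joint entropy is $2H(z_1,z_2,z_3)-a_3$. After the middle terms are moved across, they form a solution of the equation in Theorem \ref{energy}. So by \eqref{steps},
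\[6(\log k-\lambda)-a_3\le(3+o(1))\log k.\]
Hence $a_3\ge(1-o(1))\log n-6\lambda$, and \eqref{am} gives $a_6-a_3\le12\lambda+o(\log n)$. Now \eqref{one}, with $m=3$, $\delta=1/4$, $\Lambda=2^{20}$ and $M=0$, yields
\[\big(\tfrac1{12}-o(1)\big)\log n\le(66\cdot2^{20}+21)\lambda.\]
Since $12(66\cdot2^{20}+21)<10^9$, we have $\lambda\ge10^{-9}\log n$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
Here $\lambda\le\eta\log n$. Apply \eqref{many} with $(\Lambda,M)=(2^{17},\log N)$ and $J=\lceil\frac12\log_2(1/\eta)\rceil$. Both $1/J$ and $2^J\eta$ are $O(1/\log(1/\eta))$, so $N$ has the required size.
\end{proof}

\section{Proof of the lower bounds}

Following \cite{OA1,SAW}, we project to the plane the points of an ideal lattice that lie in a large polydisc.

\begin{proof}[Proof of Theorem \ref{lower}]
We may assume $\epsilon<1/4$. Throughout, $o(1)$ refers to $L\to\infty$, uniformly in $n$. Let $f\ge1$ be the largest power of two not exceeding $\log n/(L\log L)$, and put
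\[t=\left\lfloor\frac{(1-\epsilon)\log n}{f\log L}\right\rfloor,\qquad\text{so that}\qquad L/2\le t\le2L.\]
Let $\mathcal S$ consist of the first $t$ primes congruent to $1$ modulo $4$. Their product $Q$ satisfies $\log Q=(1+o(1))t\log L$.

Apply Theorem \ref{tower} to the first $s$ primes congruent to $3$ modulo $4$, for a suitable odd $s=O(\sqrt t)$. An infinite pro-$2$ group has open subgroups of every index $2^j$. So there is a totally real field $F$ of degree $f$ and root discriminant $e^{O(\sqrt t\log t)}$ in which the primes of $\mathcal S$ are unramified and have residue degrees at most $2$. (If $f=1$, take $F=\QQ$.)

Let $K=F(i)\subset\CC$. Its discriminant satisfies $|\Delta_K|\le4^f\Delta_F^2=e^{o(tf)}$. Every ideal class contains an integral ideal of norm at most $|\Delta_K|^{1/2}$, so the class number is at most $|\Delta_K|\zeta_K(2)\le3^f|\Delta_K|=e^{o(tf)}$.

At least $tf/2$ primes of $F$ divide $Q$, and all of them split in $K$. Hence there are at least $2^{tf/2}$ integral ideals $\mathfrak a$ of $K$ with $\mathfrak a\overline{\mathfrak a}=(Q)$. Keep those in the most popular ideal class, and write them as $\mathfrak a=(\beta_{\mathfrak a})\mathfrak b$, where $\mathfrak b$ is one of them. Each $\beta_{\mathfrak a}\overline{\beta_{\mathfrak a}}$ is a unit of $F$. Keep only the ideals for which this unit lies in the most popular of the $2^f$ classes modulo squares of units, and let $\mathfrak a_0$ be one of these. Dividing $\beta_{\mathfrak a}/\beta_{\mathfrak a_0}$ by a unit of $F$, we obtain a generator $z$ of $\mathfrak a\mathfrak a_0^{-1}$ with $z\overline z=1$. These generators are distinct, and they form a set $D\subset\mathfrak a_0^{-1}$ with
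\[\log|D|\ge\big(\tfrac12\log2-o(1)\big)tf\ge\big(\tfrac12\log2-\epsilon\big)\frac{\log n}{\log L}.\]

Choose one embedding of $K$ from each conjugate pair, starting with the inclusion. These make $\mathfrak a_0^{-1}$ a lattice in $\CC^f$. As $F$ is totally real, the embeddings commute with conjugation, so every coordinate of every element of $D$ has modulus $1$. As $\mathfrak a_0$ has norm $Q^f$, every nonzero lattice vector has a coordinate of modulus at least $Q^{-1/2}$.

Put $R=e^L$. Averaging over translates of the lattice, we find one that meets the polydisc of radius $R$ in a nonempty set $P_0$, with a proportion at least $(1-1/R)^{2f}$ of $P_0$ lying in the polydisc of radius $R-1$. Adding an element of $D$ to one of these inner points gives a point of $P_0$. A volume comparison shows that
\[|P_0|\le\big(1+2R\sqrt Q\big)^{2f}=e^{(1+o(1))ft\log L}\le n^{1-\epsilon/2}\le e^{-L}n.\]

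The first coordinate maps $P_0$ injectively to the plane. Take $\lfloor n/|P_0|\rfloor$ disjoint translates of the image, and add arbitrary points to reach $n$. Each element of $D$ then occurs as a difference at least
\[(1-e^{-L})^{2f+1}n\ge\exp(-6fe^{-L})\,n\ge n^{1-e^{-L}}\]
times. Finally, $D\subset K$ and $[K:\QQ]=2f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
Take $L=2\log\log n$ in Theorem \ref{lower}, with $\epsilon/2$ in place of $\epsilon$, and keep any $k$ of the directions. Each occurs at least $e^{-1/\log n}n$ times.
\end{proof}

\begin{proof}[Proof of Corollary \ref{degree}]
Put $y=(\log n)/r$. For the lower bound, apply Theorem \ref{lower} with $\epsilon=1/10$ and $L\log L=2\max(y,(\log\log n)^2)$. The field has degree at most $r$, each direction occurs $(1-o(1))n$ times, and $\log L=\Theta(\log(y+\log\log n))$.

If $y\le\log\log n$, the upper bound follows from Theorem \ref{main}(a). Otherwise, apply Theorem \ref{inverse} with $\eta=\log2/\log n$ and $2^{1/\delta}=\sqrt y$. Dividing $D'$ by one of its elements and using Theorem \ref{north}, we see that $\log|D'|=O(r\sqrt y)$. Hence
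\[\log k_r(n)=O\left(\frac{\log n}{\sqrt y}+\frac{\log n}{\log y}+\frac{\log n}{\log\log n}\right)=O\left(\frac{\log n}{\log y}\right).\qedhere\]
\end{proof}

\section{Concluding Remarks}

We have not closed the factor of $2$ between the constants in Theorem \ref{main}. It comes from the residue degree $2$ in Theorem \ref{tower}. If the primes of $\mathcal S$ could be made to split completely, with root discriminant $e^{o(t)}$, the same construction would give the constant $\log2$.

For $F=\QQ$ there is no such loss, and this shows that the base $2$ in Theorem \ref{upper} is optimal for an inequality valid for all $n$. Indeed, take $f=1$, $t=\lfloor2^{(1-\epsilon)/\delta}\rfloor$ and $R=e^t$ in the construction, with $\delta$ small. Then $|D|\ge2^{t-1}\ge e|P_0|^\delta$ and $u(P_0,D)\ge(1-e^{-t})^2|P_0||D|$, which forces $\eta=O(e^{-t})$.

The circle enters Proposition \ref{key} only through the identity $\overline z=1/z$. Convexity alone would not suffice, since the $k$ vectors $(j,j^2)$, $1\le j\le k$, all occur $\Omega(n)$ times in a box of $n=O(k^3)$ lattice points. The true order of $u(n,n^{1/3})$ remains open, and we do not expect the exponent in Theorem \ref{third} to be close to it.

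\end{document}
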